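# First integrals and commutative vector fields of nearly integrable Hamiltonian systems at fixed values of the small parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider analytic time-periodic Hamiltonian perturbations of single-degree-of-freedom Hamiltonian systems near an unperturbed torus with nonzero twist. Suppose that resonant tori with a nonzero subharmonic Melnikov function, of any order, accumulate on this torus. We prove that, for every sufficiently small $\varepsilon\neq0$, the system has no nonconstant meromorphic first integral and no nontrivial meromorphic commutative vector field on a prescribed complex neighborhood. No assumption is made on their dependence on $\varepsilon$. If there is no such accumulation, then a first integral exists and is analytic in $\varepsilon$. We also obtain a necessary and sufficient condition for persistence of the unperturbed Hamiltonian, and a version of Poincaré's nonintegrability theorem for two degrees of freedom at fixed $\varepsilon$. A forced Duffing oscillator and a particle in two waves serve as examples.

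## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $H_\varepsilon=H^0(I)+\varepsilon H^1(I,\theta,t,\varepsilon)$ be real-analytic, where $I\in\mathbb R$, $(\theta,t)\in\mathbb T^2$ and $\varepsilon$ is small. This paper concerns the system
$$
\dot I=-\partial_\theta H_\varepsilon,\qquad \dot\theta=\partial_IH_\varepsilon,\qquad \dot t=1, \tag{1.1}
$$
whose vector field is denoted by $X_\varepsilon$. For $\varepsilon=0$ the action $I$ is a first integral and the tori $\mathscr T_c=\{c\}\times\mathbb T^2$ are invariant. Integrability in the sense of Bogoyavlenskij [4] requires a nonconstant first integral or a commutative vector field independent of $X_\varepsilon$. We ask when either exists for $\varepsilon\ne0$.

Poincaré [19] and Kozlov [13] excluded first integrals that are analytic in $\varepsilon$. Motonaga and Yagasaki [15] proved that a given first integral or commutative vector field can be continued smoothly in $\varepsilon$ only if certain integrals along unperturbed orbits vanish. In particular, persistence of the Hamiltonian forces the subharmonic Melnikov functions to vanish [15, Theorem 4.3]. They pointed out that other integrals might still exist [15, Remark 3.11].

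Later work excluded these under further hypotheses: see Motonaga and Yagasaki [16, 17], Motonaga [14] and Yagasaki [20]. Recently Gidea and Motonaga [11] bounded the number of surviving integrals, and Zafeiriadis et al. [21] studied a second-order criterion. All these results concern objects depending smoothly, analytically or meromorphically on $\varepsilon$ at $\varepsilon=0$. They leave open the possibility that (1.1) is integrable along a sequence $\varepsilon_n\to0$, with increasingly complicated integrals.

At a fixed $\varepsilon$, nonintegrability is usually derived from splitting of separatrices, or from variational equations along special solutions. For (1.1) the splitting is exponentially small, and it has been established only under additional hypotheses; see, e.g., [3, 9]. Rigidity results such as [1] concern invariant graphs, so they do not exclude integrable systems with resonant islands.

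Here we show that *existence of a meromorphic integral on a fixed complex neighborhood along one sequence $\varepsilon_n\to0$ is equivalent to existence of an integral analytic in $\varepsilon$*. Both are characterized by the Melnikov functions of all orders (Theorem 2.2). Thus, for (1.1) with twist, the hypothesis on $\varepsilon$-dependence in the results above can be replaced by a fixed complex domain. We also complete the necessary condition of [15, Theorem 4.3] to a necessary and sufficient one (Theorem 2.3). Unlike [15, 16], we treat only Hamiltonian perturbations; see Remark 2.4.

The proof uses invariant tori with nonreal frequencies. For twist maps such tori, and the corresponding extension of Mather's $\beta$-function, were studied in [5, 6, 8]. Our main observation is that every broken resonance defines an exact reflection on the family of these tori, and that every first integral is invariant under it. Accumulating reflections turn out to be incompatible with the poles of the perturbation series.

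Section 2 states the main results. Section 3 constructs the complex tori, Section 4 constructs the reflections, and Section 5 completes the proofs. Section 6 relates the results to the Melnikov method and to Poincaré's theorem, and Section 7 contains the examples. Appendix A supplies a lemma on symmetries of one-forms.

## 2. First Integrals and Commutative Vector Fields

Write $\omega=dH^0/dI$. We work near $\mathscr T_0$ under two assumptions.

- **(A1)** $H_\varepsilon$ is real-analytic in $(I,\theta,t,\varepsilon)$ near $\mathscr T_0\times\{0\}$.
- **(A2)** $\omega'(0)\neq0$.

Passing to $-H_\varepsilon(I,\theta,-t)$ if necessary, we take $\omega'(0)>0$. The subscript $kl$ denotes the Fourier coefficient of $e^{i(k\theta+lt)}$, and $\langle\cdot\rangle$ denotes the mean over $\mathbb T^2$.

### 2.1. Melnikov functions of all orders

Let $c$ be near $0$, with $\omega(c)=r=p/q$ in lowest terms. Let $(I',\theta')$ be the value at $t=2\pi q$ of the solution starting from $(I,\theta)$ at $t=0$. By (A2), the equation $\theta'=\theta+2\pi p$ has a unique solution $I=c+O(\varepsilon)$, analytic in $(\theta,\varepsilon)$. On this solution define
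$$
M^c(\theta,\varepsilon):=I'-I=\sum_{j\ge1}\varepsilon^jM^c_j(\theta).
$$
The $M_j^c$ are the subharmonic Melnikov functions of all orders (cf. [7]).

The *order* $d(c)$ is the least $j$ with $M^c_j\not\equiv0$. We put $d(c)=\infty$ if there is no such $j$ or if $\omega(c)$ is irrational. We call $\mathscr T_c$ *broken* if $d(c)<\infty$, and set
$$
\mathscr B=\{c\mid d(c)<\infty\}.
$$
A resonant torus that is not broken continues analytically as a torus of periodic orbits.

**Lemma 2.1.** *Let $\omega(c)=r=p/q$.*

(i) *The order $d(c)$ is unchanged by analytic changes of $(I,\theta)$ that are $2\pi q$-periodic in $t$ and equal to the identity at $\varepsilon=0$.*

(ii) *Suppose that, for a sequence of nonzero $\varepsilon_n\to0$, there are $C^1$ first integrals $F_n$ of $X_{\varepsilon_n}$ with $\partial_IF_n\ne0$ on a fixed neighborhood of $\mathscr T_c$. Then $c\notin\mathscr B$.*

(iii) *Let $H_\varepsilon=N_\varepsilon+\varepsilon^jR+O(\varepsilon^{j+1})$, where $N_0=H^0$ and $\mathscr T_c$ is not broken for $N_\varepsilon$. Then*
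$$
M^c=-\varepsilon^j\int_0^{2\pi q}\partial_\theta R(c,\theta+rt,t)\,dt+O(\varepsilon^{j+1}).
$$
*Hence $d(c)\ge j$, with equality exactly when $R_{kl}(c)\ne0$ for some $(k,l)\neq0$ with $kr+l=0$.*

*Proof.* We have $d(c)>j$ if and only if $(I',\theta')=(I,\theta+2\pi p)+O(\varepsilon^{j+1})$ on some analytic family of curves $I=c+O(\varepsilon)$. This gives (i).

In (ii), the identity $F_n(I',\theta,0)=F_n(I,\theta,0)$ gives $M^c(\cdot,\varepsilon_n)=0$ for large $n$. So $M^c\equiv0$ by analyticity.

In (iii), adding $\varepsilon^jR$ changes $I'-I$ by the displayed quantity at a given initial point. It also moves the solution of $\theta'=\theta+2\pi p$ by $O(\varepsilon^j)$, which affects $I'-I=O(\varepsilon)$ only at order $j+1$. ∎

### 2.2. Main results

**Theorem 2.2.** *Under (A1) and (A2) the following are equivalent.*

(i) *There are a connected complex neighborhood $W$ of $\mathscr T_0$ and nonzero real numbers $\varepsilon_n\to0$ such that each $X_{\varepsilon_n}$ has on $W$ either a nonconstant meromorphic first integral or a meromorphic commutative vector field that is not a constant multiple of $X_{\varepsilon_n}$.*

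(ii) *The point $0$ is not an accumulation point of $\mathscr B$.*

(iii) *There is a first integral $F_\varepsilon$, real-analytic in $(I,\theta,t,\varepsilon)$ near $\mathscr T_0\times\{0\}$, with $F_0$ nonconstant.*

*In (iii) one can take $F_0=I$ if $0\notin\mathscr B$, and $F_0=H^0-\omega(0)I$ if $0\in\mathscr B$.*

So if broken tori accumulate on $\mathscr T_0$, then for each $W$, however thin, there is $\varepsilon_0>0$ such that (1.1) is meromorphically nonintegrable on $W$ for **every** $0<|\varepsilon|<\varepsilon_0$.

**Theorem 2.3.** *Assume (A1) and (A2), and let $F(I)$ be real-analytic with $F'(0)\ne0$. The following are equivalent.*

(i) *For some nonzero $\varepsilon_n\to0$, the fields $X_{\varepsilon_n}$ have $C^1$ first integrals converging to $F$ in $C^1$ on a real neighborhood of $\mathscr T_0$.*

(ii) *For all resonant $c$ near $0$ and all $j$, one has $M^c_j\equiv0$.*

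(iii) *There is a first integral $F_\varepsilon$, real-analytic in $(I,\theta,t,\varepsilon)$ near $\mathscr T_0\times\{0\}$, with $F_0=F$.*

**Remark 2.4.**

(i) One broken torus does not imply nonintegrability, as the pendulum $\frac12I^2+\varepsilon\cos\theta$ shows.

(ii) The implication (i)⇒(ii) of Theorem 2.2 fails for general perturbations. For $\dot I=\varepsilon$, $\dot\theta=I$, every $M_1^c$ is nonzero, yet $\sin(t-I/\varepsilon)$ is an entire first integral.

(iii) The neighborhood $W$ must be independent of $n$. We do not exclude real-analytic integrals whose complex domains shrink to the real one as $\varepsilon\to0$.

## 3. Invariant Tori with Nonreal Frequencies

### 3.1. Charts

Let $\mathbb T^2_\sigma$ be the complex strip $|\operatorname{Im}\theta|,|\operatorname{Im}t|<\sigma$. For a Hamiltonian $H$ with vector field $X$, let $\lambda=I\,d\theta-H\,dt$ be the Poincaré–Cartan form.

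A *chart* is a holomorphic embedding $\Phi$ of $\Omega\times\mathbb T^2_\sigma\ni(A,\vartheta,t)$ into the complex phase space, where $\Omega\subset\mathbb C$ is a domain, with these properties:

- $\Phi$ preserves $t$ and the homology classes of the two angle cycles;
- $\Phi^*\lambda=A\,d\vartheta-E(A)\,dt$ up to an exact form;
- $E'$ is nonreal and $E''\ne0$ on $\Omega$.

In a chart $X=\partial_t+E'(A)\partial_\vartheta$. The form $\lambda$ is closed on each complex torus $A=\text{const}$, with periods $2\pi A$ and $-2\pi E$.

Multiplying $\lambda$ by a constant or adding a closed form only changes $A$ and $E$ affinely, so we may rescale and translate actions. Everything below applies equally when the period in $t$ is $2\pi q$.

An *invariant form* is a meromorphic one-form $\alpha$ with $\alpha(X)=0$ and $\mathcal L_X\alpha=0$. It is *adapted* to a chart if it equals $f(A)\,dA$ there, with $f$ meromorphic. This is equivalent to $d\alpha=\alpha\wedge dA=0$, so it can be checked on any open subset of the chart.

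Two charts are *linked* if a real torus $\Phi(\{A\}\times\mathbb T^2)$ of one lies in the image of the other.

**Lemma 3.1.**

(i) *In a chart, holomorphic first integrals depend only on $A$, and holomorphic invariant forms are adapted.*

(ii) *The functions $A$ and $E$ of two linked charts for the same $\lambda$ agree near the linking torus. A form adapted to one of the charts is adapted to the other.*

*Proof.* The first claim follows by Fourier expansion, since $kE'+l\ne0$ for $(k,l)\ne0$. Next write $\alpha=f\,dA+g\,(d\vartheta-E'dt)$. Invariance means $Xg=0$ and $Xf=-gE''$. Thus $g=g(A)$, and averaging the second equation gives $g=0$. Then $f=f(A)$.

For (ii), the action of one chart is a holomorphic first integral near the linking torus. By (i) it is a function of the other action. The tori therefore coincide, and so do the periods of $\lambda$. ∎

**Lemma 3.2.** *Given $\sigma,L>0$, there are $\varrho,\delta_0,C>0$ with the following property. Let $\nu\in\mathbb R$ and $0<s\le1$. Let*
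$$
H=\nu I+s\bigl(h(I)+R(I,\theta,t)\bigr)
$$
*be holomorphic on $\{|I-A_0|<1/L\}\times\mathbb T^2_{4\sigma}$, with*
$$
|\operatorname{Im}h'|\ge 1/L,\qquad 1/L\le|h''|\le L,\qquad |R|\le\delta\le\delta_0 .
$$
*Then the equation*
$$
\partial_tS+H(A+\partial_\theta S,\theta,t)=E(A),\qquad\langle S\rangle=0, \tag{3.1}
$$
*has a holomorphic solution on $\{|A-A_0|<2\varrho\}\times\mathbb T^2_{2\sigma}$ with $|S|\le C\delta$ and $|E-\nu A-sh|\le Cs\delta$. The solution depends holomorphically on parameters in $R$. It defines a chart on $\{|A-A_0|<\varrho\}\times\mathbb T^2_\sigma$ that is $C\delta$-close to the identity.*

*Proof.* Put $u=\partial_\theta S$ and
$$
Q(u)=h(A+u)-h(A)-h'(A)u+R(A+u,\theta,t).
$$
We have $u_{0l}=0$, and the modes $k\neq0$ of (3.1) read
$$
u_{kl}=-\frac{s\,Q(u)_{kl}}{\nu+sh'(A)+l/k}.
$$
The multipliers have modulus at most $L$.

Use the Banach algebra with norm $\sum|u_{kl}|e^{3\sigma(|k|+|l|)}$. By Cauchy's estimates, $\|Q(0)\|=O(\delta)$, and $Q$ has Lipschitz constant $O(\eta+\delta)$ on the ball of small radius $\eta$. The contraction principle gives a solution $u=O(\delta)$, holomorphic in $A$ and in the parameters. Set
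$$
S_{kl}=\frac{u_{kl}}{ik}\ \ (k\ne0),\qquad S_{0l}=-\frac{sQ(u)_{0l}}{il}\ \ (l\ne0),\qquad E=\nu A+sh+s\langle Q(u)\rangle .
$$
This solves (3.1). The relations $I=A+\partial_\theta S$, $\vartheta=\theta+\partial_AS$ give $\lambda=A\,d\vartheta-E\,dt+d(S-A\partial_AS)$. The remaining properties of a chart follow from Cauchy's estimates. ∎

### 3.2. The outer charts

Let $D$ be a small complex neighborhood of $0$, symmetric under conjugation, on which $\omega$ is univalent. For any set $U$ write $U^\pm=U\cap\{\pm\operatorname{Im}>0\}$. We take $D^\pm$ connected.

Substitute $I=x+isY$, with $x$ real, $s>0$ and $Y$ near $\pm1$. The new Hamiltonian is $H_\varepsilon/(is)$. Up to a constant it equals
$$
\omega(x)Y+s\Bigl(\tfrac i2\omega'(x)Y^2+O(s+|\varepsilon|/s^2)\Bigr).
$$
Lemma 3.2 therefore gives solutions $S(A,\theta,t,\varepsilon)$, $E(A,\varepsilon)$ of (3.1) for $H_\varepsilon$. They are holomorphic for $A\in D^\pm$ and complex $\varepsilon$ with $|\varepsilon|\le\gamma|\operatorname{Im}A|^2$, where $\gamma>0$ is a constant.

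At $\varepsilon=0$ we have $S=0$ and $E=H^0$. Equation (3.1) determines the Taylor coefficients in $\varepsilon$ uniquely, so the local solutions fit together. Over any domain $\Omega^\pm\Subset D^\pm$ they define, for small $\varepsilon$, the *outer charts*.

Denote the action of these charts by $\mathcal A(I,\theta,t,\varepsilon)$. After decreasing $\gamma$ and $\sigma$, both $\mathcal A$ and $E(\mathcal A,\varepsilon)$ are holomorphic and bounded for
$$
I\in D^\pm,\qquad(\theta,t)\in\mathbb T^2_\sigma,\qquad|\varepsilon|\le\gamma|\operatorname{Im}I|^2. \tag{3.2}
$$
When $W$ is given, we take $D$ and all strips so small that the charts lie in $W$.

We use Kolmogorov's theorem in its time-periodic form (see [2, Section 6.3]). It states that, if $\omega(c)$ is Diophantine and $\omega'(c)\ne0$, then for small $\varepsilon$ there is a time-periodic real-analytic canonical change
$$
(I,\theta)=(c+J,\psi)+O(\varepsilon)
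$$
that brings the Hamiltonian to $\omega(c)J+O(J^2)$. The change is defined on a complex neighborhood of $\{J=0\}\times\mathbb T^2$ independent of $\varepsilon$.

**Proposition 3.3.** *Fix domains $\Omega^\pm\Subset D^\pm$. For all small real $\varepsilon$, every invariant form of $X_\varepsilon$ on $W$ is adapted to the outer charts over $\Omega^\pm$.*

*Proof.* Choose a real $c\in D$ with $\omega(c)$ Diophantine, and put $J=isY$ in Kolmogorov's coordinates. The Hamiltonian becomes
$$
\omega(c)Y+s\Bigl(\tfrac i2\omega'(c)Y^2+O(s+|\varepsilon|)\Bigr).
$$
Lemma 3.2 gives charts $\Phi_s^\pm$ near $Y=\pm1$ for all $0<s\le s_1$, where $s_1$ is small and independent of $\varepsilon$. Charts with nearby values of $s$ are linked. After enlarging $\Omega^\pm$, the charts $\Phi^\pm_{s_1}$ are linked to the outer charts for small $\varepsilon$.

Let $\alpha$ be an invariant form. Each irreducible component of its polar set is invariant. If a component meets $\{J=0\}$, it contains an orbit dense in a translate of the real torus, and hence contains $\{J=0\}$.

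The other components are therefore disjoint from $\{J=0\}$. By compactness, $\alpha$ is holomorphic on the image of $\Phi^\pm_s$ once $s$ is small enough, depending on $\alpha$. Lemma 3.1(i) shows that $\alpha$ is adapted there. Lemma 3.1(ii) carries this property to $s=s_1$ and then to the outer charts. ∎

We write $\beta$ for the resulting meromorphic one-form on $\Omega^+\cup\Omega^-$. If $\alpha\not\equiv0$, then $\beta\not\equiv0$ on each half.

## 4. Reflections at Broken Tori

By the Morse lemma with a parameter, for $A$ and $c$ near $0$ we can write
$$
H^0(A)-\omega(c)A=H^0(c)-\omega(c)c+\Xi(A,c)^2 ,
$$
where $\Xi$ is real-analytic and univalent in $A$. The map $\Xi\mapsto-\Xi$ defines an involution $\iota_c^0$, analytic in $(A,c)$. It fixes $c$ and exchanges the two half-planes.

Let $U\subset D$ be a neighborhood of $c$ with $U^\pm$ connected and $\iota^0_c(U)\subset D$. On compact subsets of $U^\pm$, the implicit function theorem defines $\iota_c^\varepsilon=\iota_c^0+O(\varepsilon)$ by
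$$
K_c(\iota_c^\varepsilon(A),\varepsilon)=K_c(A,\varepsilon),\qquad K_c(A,\varepsilon):=E(A,\varepsilon)-\omega(c)A. \tag{4.1}
$$

**Theorem 4.1.** *Let $c\in\mathscr B$ and fix a compact subset of $U^+\cup U^-$. For all small real $\varepsilon\ne0$ and every invariant form of $X_\varepsilon$ on $W$, we have $(\iota_c^\varepsilon)^*\beta=\beta$ on this subset.*

The proof connects the two half-planes by a complex orbit of the resonant pendulum. Let $b>0$, and let $V$ be a nonconstant real-analytic function on $\mathbb T$ with $\min V=0$. For $\mu\ge0$ put
$$
G_\mu=\tfrac b2Y^2-\mu V(\phi),\qquad\Gamma^\pm_\mu=\{(Y,\phi)\in\mathbb R\times\mathbb T\mid G_\mu=1,\ \pm Y>0\}.
$$

**Lemma 4.2.** *Let $\sigma>0$. For large $\mu$, the system*
$$
\phi'=ibY,\qquad Y'=i\mu V'(\phi) \tag{4.2}
$$
*has a real-time orbit segment in $|\operatorname{Im}\phi|<\sigma$ from $\Gamma_\mu^+$ to $\Gamma_\mu^-$.*

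*Proof.* Place a minimum at $0$, so that $V=v\phi^{2k}+\cdots$ with $v>0$. Put $\xi=(\mu v)^{1/2k}\phi$ and $\eta=\sqrt{b/2}\,Y$, and rescale time by a positive factor. As $\mu\to\infty$, the system on $G_\mu=1$ converges locally uniformly to
$$
\xi'=i\eta,\qquad\eta'=ik\xi^{2k-1},\qquad\eta^2=1+\xi^{2k}.
$$
For $k=1$ take $\xi=i\sin\tau$, $\eta=\cos\tau$, $0\le\tau\le\pi$.

For $k\ge2$, the Schwarz–Christoffel integral $w=\int_0^\xi(1+x^{2k})^{-1/2}dx$ maps the sector $0<\arg\xi<\pi/2k$ onto a right triangle. The hypotenuse is the image of the positive real axis, and the right angle is the image of $e^{i\pi/2k}$. Since $w'=i$, the altitude is an orbit from a real point $(\xi_0,\eta_0)$, $\eta_0>0$, to a point with $\eta=0$. By reversibility this orbit continues to $(\xi_0,-\eta_0)$.

In both cases the final crossing of the real $\xi$-axis is transverse, so it persists for large $\mu$. At the crossing, $G_\mu=1$ forces $Y$ to be real, and $Y<0$ by continuity. ∎

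*Proof of Theorem 4.1.* Let $r=\omega(c)=p/q$, $d=d(c)$ and $b=\omega'(c)$. We may assume that the invariant form $\alpha$ is nonzero.

*Step 1: a normal form.* Put $y=I-c$ and $\phi=\theta-rt$, with $t$ taken modulo $2\pi q$. Up to a constant the Hamiltonian is $\mathcal K=h(y)+O(\varepsilon)$, where $h=\frac b2y^2+O(y^3)$. We claim that for $j=1,\dots,d$ real canonical changes of the form $\mathrm{id}+O(\varepsilon)$ give
$$
\mathcal K=h(y)+\varepsilon^jV_j(\phi)+\varepsilon y^2Q+O(\varepsilon^{j+1}), \tag{4.3}
$$
with $Q$ holomorphic.

Suppose the lower orders have been treated, and write the coefficient of $\varepsilon^j$ as $a_0(\phi,t)+a_1(\phi,t)y+O(y^2)$. A Lie transform with generator $\varepsilon^j(\chi_0+\chi_1y)$ adds $\partial_t\chi_0$ to $a_0$ and $\partial_t\chi_1+b\,\partial_\phi\chi_0$ to $a_1$. Thus both can be made independent of $t$. The canonical shift $y\mapsto y-\varepsilon^ja_1(\phi)/b$ then removes $a_1$ and gives (4.3).

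For the Hamiltonian $h+\varepsilon y^2Q$, the torus $y=0$ consists of periodic orbits. By Lemma 2.1(i) and (iii), $V_j$ is constant for $j<d$, so the induction continues, and $V_d$ is nonconstant. Dropping a constant, write $\varepsilon^dV_d=|\varepsilon|^dV$ with $\min V=0$. The two signs of $\varepsilon$ are treated separately.

From now on we use $\tilde\lambda=y\,d\phi-\mathcal K\,dt$. It differs from $\lambda$ by a closed form on a connected complex neighborhood of $\mathscr T_c$ in the $q$-fold cover.

*Step 2: two chains of charts.* Fix $\mu_*$ for which Lemma 4.2 gives an orbit inside the strip where (4.3) holds and $\alpha$ is defined. Put $y=isY$ and $\mu=|\varepsilon|^d/s^2$, where
$$
s_0:=(|\varepsilon|^d/\mu_*)^{1/2}\le s\le s_1 .
$$
On bounded sets of $Y$, the new Hamiltonian is
$$
\mathcal K/(is)=is\bigl(G_\mu+O(s+|\varepsilon|)\bigr). \tag{4.4}
$$

The circles $\Gamma^\pm_\mu$, $0\le\mu\le\mu_*$, form compact families of regular rotational orbits of $G_\mu$. Their periods $\int(2b(G_\mu+\mu V))^{-1/2}d\phi$ have nonzero derivative with respect to the energy. So $G_\mu$ has action-angle variables on complex neighborhoods of uniform size, with frequency and twist bounded away from zero.

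Fix $s_1$ small, and then take $\varepsilon$ small. Lemma 3.2, applied in these variables, gives charts $\Phi_s^\pm$ near $\Gamma^\pm_\mu$. Let $\kappa$ be their function $E$ for the form $\tilde\lambda$. Then
$$
\kappa=-\frac1{2\pi q}\oint_{t\text{-cycle}}\tilde\lambda=-s^2\bigl(G_\mu+O(s+|\varepsilon|)\bigr).
$$
We may therefore use $\kappa$ in place of the action, and restrict both charts to the same disc $|\kappa+s^2|<\eta s^2$, with $\eta>0$ fixed.

Charts with nearby $s$ are linked, and $\Phi^\pm_{s_1}$ are linked to the outer charts over fixed domains. By Proposition 3.3 and Lemma 3.1, we have $\alpha=f_s^\pm(\kappa)\,d\kappa$ in $\Phi_s^\pm$. For nearby $s$ the functions $f_s^+$ agree on an open set, and so do the functions $f_s^-$. Hence the identity $f_s^+=f_s^-$ holds for all $s\in[s_0,s_1]$ if it holds for $s=s_0$.

*Step 3: crossing the resonance.* Let $s=s_0$, which tends to $0$ with $\varepsilon$. Let $\tau_0$ be the duration of the orbit in Lemma 4.2, and let $\Psi$ be the flow of $X_\varepsilon$ for time $\tau_0/s_0$. By (4.4) and Gronwall's inequality, the $(Y,\phi)$-components of $\Psi$ converge to the time-$\tau_0$ map of (4.2), uniformly in the initial time.

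Let $\mathcal N$ be the product of a small fixed ball around the initial point of that orbit with a thin complex neighborhood of the $t$-circle. For small $\varepsilon$, the set $\mathcal N$ lies in the image of $\Phi^+_{s_0}$ and $\Psi(\mathcal N)$ lies in that of $\Phi^-_{s_0}$. The connecting orbits stay in $W$. With $\kappa'=\kappa\circ\Psi$, invariance of $\alpha$ gives
$$
f^-_{s_0}(\kappa')\,d\kappa'=f^+_{s_0}(\kappa)\,d\kappa\quad\text{on }\mathcal N. \tag{4.5}
$$
Since $\alpha\not\equiv0$, it follows that $d\kappa'\wedge d\kappa=0$.

The chart $\Phi^+_{s_0}$ is $o(1)$-close to a map independent of $t$. Hence an open subset of $\mathcal N$ is filled by its $t$-cycles. On such a cycle $\ell$ the function $\kappa$ is constant, and therefore so is $\kappa'$. Thus $\Psi(\ell)$ lies in a single torus of $\Phi^-_{s_0}$, where it is homologous to the $t$-cycle.

The Poincaré–Cartan theorem gives $\oint_{\Psi(\ell)}\tilde\lambda=\oint_\ell\tilde\lambda$, that is, $\kappa'=\kappa$. By (4.5), $f^+_{s_0}=f^-_{s_0}$.

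*Step 4: conclusion.* We now have $f^+_{s_1}=f^-_{s_1}$. The $t$-cycle has class $(p,q)$ in the original angles. So in the outer charts $\kappa=K_c(A,\varepsilon)+\text{const}$. The constant is the same on both sides, because it comes from a period of the closed form $\lambda-\tilde\lambda$.

The function $K_c(\cdot,0)$ is univalent on each of $D^\pm$. Hence $K_c(\cdot,\varepsilon)$ is univalent on fixed compact subsets for small $\varepsilon$, and points with equal $\kappa$ correspond under $\iota^\varepsilon_c$. Thus $(\iota_c^\varepsilon)^*\beta=\beta$ on an open subset of each of $U^\pm$. The identity theorem finishes the proof. ∎

## 5. Proofs of the Main Theorems

### 5.1. Construction of first integrals

**Lemma 5.1.** *Let $j\ge1$.*

(i) *If $d(c)\ge j$ for all real $c\in D$, then finitely many Lie transforms, with real generators holomorphic on $D\times\mathbb T^2_\sigma$, bring $H_\varepsilon$ to the form $N(I,\varepsilon)+\varepsilon^jR$.*

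(ii) *If $r=\omega(0)$ is rational and $d(c)\ge j$ for all real $c\in D\setminus\{0\}$, then the same holds with $N=N(I,\theta-rt,\varepsilon)$.*

*These transforms preserve the functions $\mathcal A$ and $E$ of the outer charts.*

*Proof.* Suppose the form $N+\varepsilon^nR$ has been reached, with $n<j$. No torus under consideration is broken for $N$. This follows from Lemma 2.1(ii), applied to $I$ in case (i) and to $N-rI$ in case (ii).

Consider a Fourier mode of $R|_{\varepsilon=0}$ that is not allowed in $N$. Its divisor $k\omega+l$ has at most one zero in $D$. This zero is real and simple, and $R_{kl}$ vanishes there by Lemma 2.1(i) and (iii).

Thus $R_{kl}/(k\omega+l)$ is holomorphic on $D$. By the maximum principle, it is bounded on each compact set by a constant times the supremum of $|R_{kl}|$ on a larger one, uniformly in $(k,l)$. The usual generator, with coefficients $iR_{kl}/(k\omega+l)$, therefore converges and removes these modes.

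Lie transforms preserve $\lambda$ up to exact forms, so the last assertion follows from Lemma 3.1(ii). ∎

*Proof of (ii)⇒(iii) in Theorem 2.2.* Shrink $D$ so that $\mathscr B\cap D\subset\{0\}$. On the set (3.2) consider the first integral
$$
F_\varepsilon=\sum_n\varepsilon^nF^n=\begin{cases}\mathcal A&\text{if }0\notin\mathscr B,\\ E(\mathcal A,\varepsilon)-\omega(0)\mathcal A&\text{if }0\in\mathscr B.\end{cases}
$$
For the Hamiltonian $N$ of Lemma 5.1, this function equals $I$ in the first case. In the second it equals $N-rI$, since $N-rI$ is constant on each torus and averaging (3.1) identifies the constant with $E-rA$.

The remainder $\varepsilon^jR$ does not affect Taylor coefficients of order below $j$, and $j$ is arbitrary. So every $F^n$ extends holomorphically to $D\times\mathbb T^2_\sigma$ and is real on the real domain.

By (3.2), $|F^n|\le C(\gamma|\operatorname{Im}I|^2)^{-n}$. The function $\log|F^n|$ is subharmonic in $I$. By Jensen's formula, the mean of $\log|\operatorname{Im}I|$ over any circle of radius $\varrho$ is at least $\log(\varrho/2)$. For a small fixed $\varrho$ we obtain
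$$
|F^n|\le C\bigl(4/(\gamma\varrho^2)\bigr)^n
$$
for all $I$ near $0$. Hence the series converges near $\mathscr T_0\times\{0\}$. ∎

Potential theory was used in a related way for normal forms by Pérez-Marco [18].

The implication (iii)⇒(i) of Theorem 2.2 is immediate.

*Proof of Theorem 2.3.* Lemma 2.1(ii) gives (i)⇒(ii). If (ii) holds, compose $F$ with the first integral $\mathcal A=I+O(\varepsilon)$ just constructed to obtain (iii). Clearly (iii) implies (i). ∎

### 5.2. Nonexistence at fixed parameter values

*Proof of (i)⇒(ii) in Theorem 2.2.* Suppose that (i) holds and that $\mathscr B$ accumulates at $0$.

Each $X_{\varepsilon_n}$ has a nonzero invariant form. Indeed, a first integral $F$ gives $dF$. A commutative field $Z$ gives $i_Zd\lambda$. The latter is nonzero unless $Z=fX_{\varepsilon_n}$, and in that case $f$ is a nonconstant first integral. Proposition 3.3 then gives nonzero forms $\beta_n$ on domains exhausting $D^\pm$.

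Put $g_c=\iota_c^0\circ\iota_0^0$. The vector field $\partial_cg_c|_{c=0}$ has value $2$ at $A=0$. Choose the real-analytic coordinate $z=A+O(A^2)$ in which this field is $2\partial_z$. Differentiating $\iota^0_0g_c\iota^0_0=g_c^{-1}$ at $c=0$ gives $\iota^0_0(z)=-z$.

Take $D=\{|z|<\rho\}$, and let $d$ be the least order occurring in $D$. Choose a point of order $d$, with coordinate $z=x$, and take $x\ne0$ if possible. Fix a disc $B=\{|z|<\rho'\}$ with $|x|<\rho'<\rho$.

Let $\mathfrak g$ be the Lie algebra that Appendix A associates with the forms $\beta_n$ on $B^+$. By Theorem 4.1, every fixed word of even length in the maps $\iota_c^{\varepsilon_n}$, with $c\in\mathscr B$ near enough to $0$, preserves $\beta_n$ on any given compact set for large $n$.

*Step 1: the unperturbed reflections are affine.* For small $c,c'\in\mathscr B$, the map $\iota_c^0\iota_{c'}^0$ is a limit map in the sense of Appendix A. Letting $c'\to0$ shows that $g_c$ is one too. Since $g_c=z+2c+O(c^2)$, Lemma A.1 gives $1\in\mathfrak g$. Hence $\mathfrak g$ is closed under differentiation, has dimension at most two, and consists of entire functions.

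Suppose that not all $g_c$ are translations. Then
$$
g_c(z)=z+T(c)+c^k\psi(z)+O(c^{k+1}),
$$
with $T$ a real polynomial and $\psi$ nonconstant. Real translations are limit maps, so $g_c-T(c)$ is a limit map for small $c\in\mathscr B$. Thus $\psi\in\mathfrak g$.

Since $\iota^0_c(z)=g_c(-z)$ is an involution, $\psi$ is even. Then $1,\psi,\psi'$ are linearly independent, which is impossible. Consequently
$$
\iota_c^0(z)=2z(c)-z .
$$

*Step 2: the first singular term of $E$.* Apply Lemma 5.1(i) with $j=d$, and absorb $\langle R\rangle$ into $N$. Then $\partial_\theta S=\varepsilon^du+O(\varepsilon^{d+1})$, where $u_{kl}=-R_{kl}/(\omega+l/k)$ for $k\ne0$ and $R$ is evaluated at $\varepsilon=0$. Averaging (3.1) gives
$$
E=N(A,\varepsilon)+\varepsilon^{2d}e+O(\varepsilon^{2d+1}),\qquad
e=\sum_{k\ne0,\,l}\left(\frac{\omega'R_{kl}R_{-k,-l}}{2(\omega+l/k)^2}-\frac{R_{kl}R'_{-k,-l}}{\omega+l/k}\right).
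$$
Regard $e$ as a function of $z$. For real $\xi=z(c)$, dominated convergence gives
$$
P(\xi):=\lim_{y\to0}(iy)^2e(\xi+iy)=\frac{z'(c)^2}{2\omega'(c)}\sum_{k\ne0,\ k\omega(c)+l=0}|R_{kl}(c)|^2, \tag{5.1}
$$
where $y$ is real and of either sign. By Lemma 2.1(iii), $P>0$ exactly at the points of order $d$. The sum of the values of $P$ over any compact interval is finite.

*Step 3: a word close to the identity.* Choose $c_1,c_2,c_3\in\mathscr B\setminus\{0\}$, and write
$$
\zeta_j=z(c_j),\qquad r_j=\omega(c_j),\qquad\iota_j=\iota^\varepsilon_{c_j},
$$
with indices modulo $3$. We take $|\zeta_1|$ so small that all words below are defined.

We also take $|\zeta_2/\zeta_1|$ and $|\zeta_3/\zeta_2|$ below a small constant depending only on $d$. This ensures that the finitely many nontrivial integer combinations of the $\zeta_j$ occurring below are nonzero.

Define
$$
g=\iota_1\iota_3,\qquad w_0=(\iota_3\iota_2\iota_1)^2,\qquad w_{k+1}=g^{-1}w_k\,g\,w_k^{-1}.
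$$
At $\varepsilon=0$, each $w_k$ is the identity and $g$ is translation by $\tau=2(\zeta_1-\zeta_3)$. Put $\Delta f(z)=f(z+\tau)-f(z)$.

Let $\hat\iota_j$ be the Morse involution of $N(A,\varepsilon)-r_jA$, and let $\hat w_k$ be the same words in the $\hat\iota_j$. These maps are holomorphic across the real axis. Write $h_j(z)=H^0(A)-r_jA$. Equation (4.1) gives
$$
\iota_j(z)=\hat\iota_j(z)+\varepsilon^{2d}\,\frac{e(z)-e(2\zeta_j-z)}{h_j'(2\zeta_j-z)}+O(\varepsilon^{2d+1}).
$$
Set $z_0=z$ and $z_j=2\zeta_j-z_{j-1}$, so that $z_6=z_0$. Using $h_j'(z_j)=-h_j'(z_{j-1})$, we find
$$
w_k=\hat w_k+\varepsilon^{2d}\Delta^k\chi+O(\varepsilon^{2d+1}),\qquad\chi(z)=\sum_{j=0}^5(-1)^j\Lambda_j(z_j)\,e(z_j), \tag{5.2}
$$
where
$$
\Lambda_j=\frac1{h_{j+1}'}-\frac1{h_j'}=\frac{r_{j+1}-r_j}{(dA/dz)(\omega-r_j)(\omega-r_{j+1})}.
$$
In passing from $w_k$ to $w_{k+1}$, the terms involving $e$ that come from $g$ and $g^{-1}$ cancel, because $w_k=\mathrm{id}$ at $\varepsilon=0$.

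Suppose that $\hat w_k=\mathrm{id}+\varepsilon^j\psi+O(\varepsilon^{j+1})$ with $1\le j<2d$. The words $w_k$ and $\iota_1w_k\iota_1$ show that $\psi(z)$ and $\psi(2\zeta_1-z)$ belong to $\mathfrak g$.

If $\psi$ is nonconstant, then $\mathfrak g=\operatorname{span}_{\mathbb R}(1,\psi)$. All elements of $\mathfrak g$ then satisfy one equation $f''=af'$ with $a$ constant. But $\psi(2\zeta_1-z)$ satisfies $f''=-af'$, so $a=0$.

In every case $\psi$ is affine. Hence $\Delta^2\psi=0$ and $\hat w_{k+2}=\mathrm{id}+O(\varepsilon^{j+1})$.

By induction, $\hat w_m=\mathrm{id}+O(\varepsilon^{2d})$ for $m=4d-2$. The coefficient of $\varepsilon^{2d}$ in $w_m$ therefore belongs to $\mathfrak g$ and is entire. By (5.2), the restriction of $\Delta^m\chi$ to $B^+$ extends holomorphically across $x$.

*Step 4: the contradiction.* Let $x_{nj}$ be the point $z_j$ obtained from $z_0=x+n\tau$. For $j=0,\dots,5$, the differences $x_{nj}-(-1)^jx$ are
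$$
n\tau,\quad 2\zeta_1-n\tau,\quad n\tau+2(\zeta_2-\zeta_1),\quad 2(\zeta_1-\zeta_2+\zeta_3)-n\tau,\quad n\tau+2(\zeta_2-\zeta_3),\quad 2\zeta_3-n\tau .
$$
For $0\le n\le m$ they are nonzero unless $n=j=0$.

No $x_{nj}$ equals any $\zeta_k$. For $x\ne0$ this holds because the $\zeta_k$ are small. For $x=0$ it holds because $x_{nj}-\zeta_k$ is an integer combination with an odd coefficient. So all $\Lambda_j(x_{nj})$ are finite and nonzero.

Multiply $\Delta^m\chi(x+iy)$ by $(iy)^2$ and let $y\downarrow0$. Step 3 and (5.1) give
$$
\sum_{n=0}^m\sum_{j=0}^5(-1)^{n+j}\binom mn\Lambda_j(x_{nj})P(x_{nj})=0. \tag{5.3}
$$

If $x=0$, then by our choice it is the only point of order $d$. Exactly one term of (5.3) is then nonzero, which is absurd.

If $x\ne0$, let $\zeta_1\to0$. All $\Lambda_j(x_{nj})$ are $O(|\zeta_1|)$, while $|\Lambda_0(x)|$ is at least a positive constant times $|\zeta_1|$. For $(n,j)\ne(0,0)$, the points $x_{nj}$ tend to $(-1)^jx$ without being equal to it. Summability of $P$ gives $P(x_{nj})\to0$. Dividing (5.3) by $\Lambda_0(x)$, we obtain $P(x)=0$, again a contradiction. ∎

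## 6. Relationships with the Melnikov Method and Poincaré's Theorem

### 6.1. The subharmonic Melnikov method

Consider the planar system of [15, Section 4.1] with a Hamiltonian perturbation,
$$
\dot x=J_2DH(x)+\varepsilon J_2D_xG(x,t), \tag{6.1}
$$
where $J_2$ is the symplectic matrix, $H$ and $G$ are real-analytic, and $G$ is $2\pi$-periodic in $t$. Let $\Gamma$ be an unperturbed periodic orbit at which the period has nonzero derivative with respect to the energy.

In action-angle variables near $\Gamma$, the system has the form (1.1) and satisfies (A1) and (A2). If $\omega(c)=l/m$, Lemma 2.1(iii) identifies the standard subharmonic Melnikov function, up to the choice of phase, as
$$
M^{m/l}(\tau)=\omega(c)\,M_1^c(-\omega(c)\tau).
$$
Theorems 2.2 and 2.3 now give the following.

**Theorem 6.1.**

(i) *Suppose that resonant orbits with $M^{m/l}\not\equiv0$ accumulate on $\Gamma$. Let $W$ be a connected complex neighborhood of $\Gamma\times\mathbb T$. For every sufficiently small real $\varepsilon\ne0$, all meromorphic first integrals of (6.1) on $W$ are constant. All meromorphic commutative vector fields on $W$ are constant multiples of the extended vector field.*

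(ii) *The first integral $H$ persists near $\Gamma\times\mathbb T$, in the sense of [15], if and only if the Melnikov functions of all orders vanish identically for all resonant orbits near $\Gamma$. In that case it persists analytically.*

For an accumulating set of such resonances, the results of [16] exclude first integrals analytic in $\varepsilon$. Part (i) requires no relation between the integrals at different parameter values.

### 6.2. Two degrees of freedom

Let $\mathcal H_\varepsilon=\mathcal H^0(I)+\varepsilon\mathcal H^1(I,\theta,\varepsilon)$ be real-analytic near $\{I^*\}\times\mathbb T^2\times\{0\}$, where $I^*\in\mathbb R^2$. Write $(\omega_1,\omega_2)=D\mathcal H^0$, and let $\mathcal C$ be the level curve of $\mathcal H^0$ through $I^*$. We assume the following.

- **(P1)** At $I^*$ we have $\omega_2\neq0$, and $\omega_1/\omega_2$ has nonzero derivative along $\mathcal C$.
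- **(P2)** The points $I\in\mathcal C$ at which $k\cdot D\mathcal H^0(I)=0$ and $\mathcal H^1_k(I,0)\ne0$ for some $k\in\mathbb Z^2\setminus\{0\}$ accumulate at $I^*$.

**Theorem 6.2.** *Assume (P1) and (P2), and let $W$ be a connected complex neighborhood of $\{I^*\}\times\mathbb T^2$. For every sufficiently small real $\varepsilon\ne0$, each meromorphic first integral $F$ on $W$ satisfies $dF\wedge d\mathcal H_\varepsilon=0$.*

*Proof.* Let $h=\mathcal H^0(I^*)$, and solve $\mathcal H_\varepsilon=h$ for $I_2=-H_\varepsilon(I_1,\theta_1,\theta_2)$. With $\theta_2$ as time, this gives a system (1.1) with frequency $\omega_1/\omega_2$ and first-order term $\mathcal H^1/\omega_2$. Tori of order one accumulate on $I_1=I_1^*$. By Theorem 2.2, for small $\varepsilon\neq0$ all meromorphic first integrals of the reduced system on a fixed complex domain are constant.

Let $\Sigma\subset W$ be the corresponding piece of the energy level. If $F\not\equiv0$, write $F=(\mathcal H_\varepsilon-h)^j\tilde F$, where $j\in\mathbb Z$ and $\tilde F|_\Sigma$ is meromorphic and nonzero. This restriction is a first integral, hence a constant $a_j$.

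Subtract $a_j(\mathcal H_\varepsilon-h)^j$ from $F$ and repeat. At a generic point of $\Sigma$, the Laurent expansion of $F$ in $\mathcal H_\varepsilon-h$ thus has constant coefficients. The claim follows. ∎

## 7. Examples

### 7.1. Forced Duffing oscillator

Consider
$$
\dot x_1=x_2,\qquad\dot x_2=ax_1-x_1^3+\varepsilon f(\nu t), \tag{7.1}
$$
where $a=\pm1$, $\nu>0$, and $f$ is real-analytic and $2\pi$-periodic.

**Proposition 7.1.** *If $f$ is not a trigonometric polynomial, then the conclusion of Theorem 6.1(i) holds near every unperturbed periodic orbit of (7.1).*

*Proof.* On each family of periodic orbits, $x_1$ is a multiple of $\operatorname{dn}$ or $\operatorname{cn}$, and the frequency $\Omega$ is analytic and nonconstant; see [15, Section 5.1]. All Fourier coefficients of odd order of these elliptic functions are nonzero.

By Lemma 2.1(iii), a torus has order one whenever $\Omega/\nu=l/k$ with $k$ odd and $f_l\ne0$. Such ratios are dense in $(0,\infty)$, because $l$ can be arbitrarily large. Every neighborhood of a periodic orbit contains one with nonzero twist, and Theorem 6.1 applies there after rescaling time. ∎

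### 7.2. Particle in two waves

Let
$$
H_\varepsilon=\tfrac12I^2+\varepsilon\bigl(a\cos\theta+b\cos(\theta-t)\bigr),\qquad ab\ne0. \tag{7.2}
$$
Here $M_1^c\equiv0$ except for $c=0,1$, so higher orders are needed. We isolate the highest harmonics, following an idea of Kozlov and Treschev (see [13, Chapter IV]).

**Proposition 7.2.** *Let $W$ be a connected complex neighborhood of $\mathscr T_0$. For every sufficiently small real $\varepsilon\ne0$, the system (7.2) has on $W$ no nonconstant meromorphic first integral. Its meromorphic commutative vector fields on $W$ are constant multiples of $X_\varepsilon$.*

*Proof.* By Theorem 2.2 it suffices to show that $1/q\in\mathscr B$ for all $q\ge2$. Suppose this fails for some $q$. Then there is an analytic family of solutions
$$
\theta=\xi+t/q+\sum_{j\ge1}\varepsilon^jv_j(\xi,t),\qquad\xi\in\mathbb T,
$$
where each $v_j$ is $2\pi q$-periodic with zero mean in $t$.

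By induction, $v_j$ is a trigonometric polynomial of degree at most $j$ in $\xi$. Let $U_j(t)$ be the coefficient of $e^{ij\xi}$ in $iv_j$. The formal series $U=\sum U_jw^j$ satisfies
$$
\ddot U=\tfrac12(aP+bQ)e^U,\qquad P=we^{it/q},\quad Q=Pe^{-it}.
$$
It is a power series in $P$ and $Q$, say $U=U^0(P)+QU^1(P)+O(Q^2)$. Direct substitution gives $U^0=-2\log(1-\gamma P)$, where $\gamma=-aq^2/4$.

The function $Z=1+P\,\partial_PU^0$ solves $\ddot Z=\frac a2Pe^{U^0}Z$. The function $u=QU^1$ solves the same equation with the additional term $\frac b2Qe^{U^0}$. Hence
$$
\frac d{dt}(Z\dot u-\dot Zu)=\frac b2Qe^{U^0}Z=\frac b2Q\sum_{j\ge1}j^2\gamma^{j-1}P^{j-1}.
$$
The coefficient of $w^q$ on the right is the nonzero constant $\frac b2q^2\gamma^{q-1}$. On the left it is the derivative of a periodic function, a contradiction. ∎

## Appendix A. Auxiliary Material for Section 5

Let $U\subset\mathbb C$ be a domain, and let $\beta_n$ be nonzero meromorphic one-forms on domains exhausting $U$. An *$n$-symmetry* is a holomorphic map $g$ with $g^*\beta_n=\beta_n$. Convergence is always locally uniform. The terms of a sequence need only be defined on a given compact set for large $n$.

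A *limit map* is a limit of a sequence of $n$-symmetries on an open subset of $U$. Compositions of limit maps are limit maps. By a diagonal argument, so are limits of limit maps.

Let $\mathfrak g$ be the set of holomorphic functions on $U$ of the form
$$
v=\lim_{n\to\infty}(g_n-\mathrm{id})/\delta_n,
$$
where $g_n$ is an $n$-symmetry and $\delta_n\to0$ are nonzero real numbers. We identify $v$ with the vector field $v\,\partial_z$.

**Lemma A.1.**

(i) *The set $\mathfrak g$ is a real Lie algebra, and the flow maps of its elements are limit maps.*

(ii) *If $g_j$ are limit maps and $(g_j-\mathrm{id})/\delta_j\to v$ on $U$ for nonzero real $\delta_j\to0$, then $v\in\mathfrak g$.*

(iii) *If $1\in\mathfrak g$, then $\mathfrak g$ is closed under differentiation, $\dim_{\mathbb R}\mathfrak g\le2$, and the elements of $\mathfrak g$ extend to entire functions.*

The iteration used for (iii) is the classical one from the theory of discrete groups [12]. See [10] for related arguments with analytic maps.

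*Proof.* (i) Replacing $g_n$ by its inverse where necessary, take $\delta_n>0$. By convergence of Euler's method, $g_n^{\lfloor T/\delta_n\rfloor}$ tends to the time-$T$ map of $v$.

Similarly, if $\delta_n'\to0$ and $\delta_n/\delta_n'\to0^+$, then the iterates $g_n^{\lfloor\delta_n'/\delta_n\rfloor}$ represent $v$ at scale $\delta'_n$. So any two elements can be represented at a common scale. Composition then gives their sum, and the commutator gives their bracket at the square of that scale. Real multiples are obtained by rescaling.

(ii) Approximate $g_j$ by $n$-symmetries, with error at most $|\delta_j|/j$ on compact sets exhausting $U$. Then let $j=j(n)\to\infty$ slowly.

(iii) We have $v'=[1,v]\in\mathfrak g$. It suffices to prove that no nonzero $v\in\mathfrak g$ has a zero in $U$. Indeed, evaluation at a point then embeds $\mathfrak g$ in $\mathbb C$. Each element then solves a linear differential equation with constant coefficients, and so is entire.

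Suppose that some nonzero $v$ has a zero. After differentiating, we may assume that the zero is simple. Fix a large $n$. By Hurwitz's theorem, $g=g_n$ has a unique fixed point near this zero, with multiplier different from $1$. Take this point as the origin.

On a disc $|z|<R_1$, with $R_1$ independent of $n$, the map $g$ has no other fixed point and $|g'-1|\le1/64$. Since $g'(0)\ne1$, the origin is a zero or a pole of $\beta_n$.

Since $1\in\mathfrak g$, there is also an $n$-symmetry $h_1$ satisfying the case $k=1$ of
$$
|h_k'-1|\le\tfrac18\ \text{ on }|z|<R_k,\qquad0<|h_k(0)|\le R_k/8. \tag{A.1}
$$
Put $h_{k+1}=h_kgh_k^{-1}$ and $R_{k+1}=R_k/8$, and assume (A.1) for $k$. Then $h_k$ is injective, and by Rouché's theorem $h_k^{-1}$ maps $|z|<R_k/4$ into $|z|<R_k/2$. On the smaller disc,
$$
|h_{k+1}(z)-z|\le\tfrac98\cdot\tfrac1{64}\,|h_k^{-1}(z)|\le R_k/64 .
$$
Together with Cauchy's estimate, this gives both upper bounds in (A.1) for $k+1$. Also $h_{k+1}(0)\ne0$, since $h_k^{-1}(0)$ is nonzero and is therefore not fixed by $g$.

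So (A.1) holds for all $k$. The nonzero points $h_k(0)$ are zeros or poles of $\beta_n$, and they converge to $0$. This is impossible for a nonzero meromorphic form. ∎
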